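\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the global center-stable manifold theorem]
{A short proof of the global center-stable manifold theorem for the radial
defocusing energy critical wave equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia, Liu, Schlag and Xu proved that the radial solutions of the defocusing
energy critical wave equation with potential in $3+1$ dimensions which scatter
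to a given hyperbolic steady state form a path connected manifold of finite
codimension in the energy space. We give a short proof of their theorem. It has
two parts: (i) a single contraction on a convex set of data, which yields both
the equation of the manifold and its connectedness; (ii) a quantitative one-pass
inequality, obtained from conservation of energy by a continuity argument in the
retarded time $t-|x|$. We use no profile decomposition, no nonlinear channel of
energy inequality and no soliton resolution. The estimates for the linearized
equation are derived from d'Alembert's formula and an ODE resolvent bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>2$, and write
\[
Y:=\Big\{V\in C(\R^3):\ V\text{ radial},\
\sup_{x\in\R^3}(1+|x|)^{\beta}|V(x)|<\infty\Big\}.
\]
For $V\in Y$ we are concerned with real solutions of
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u-Vu+u^5=0
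\end{equation}
in the space $\HH:=\dot H^1_{\rm rad}\times L^2_{\rm rad}(\R^3)$. We take the
standard Cauchy theory for granted, see \cite{Struwe,Gri,ShSt,BaGe} and, for the
potential, \cite{JLX}. Every element of $\HH$ is the initial datum of a unique
solution with $\vec u=(u,\partial_tu)\in C(\R,\HH)$ and
$u\in L^5_{t,\rm loc}L^{10}_x$, and the energy
\[
\E(\vec u):=\int_{\R^3}\Big[\frac{|\nabla u|^2}{2}+\frac{(\partial_tu)^2}{2}
-\frac{Vu^2}{2}+\frac{u^6}{6}\Big]\,dx
\]
is conserved. The flow maps $S(t)$ are smooth diffeomorphisms of $\HH$, since on
short intervals the solution is the fixed point of a contraction which is
polynomial in the data and the unknown.

Let $\phi\in\dot H^1_{\rm rad}$ be a steady state of \eqref{eq:main}. A solution
$u$ \emph{scatters to} $\phi$ if, for some finite energy free wave $v$,
\[
\lim_{t\to+\infty}\|\vec u(t)-(\phi,0)-\vec v(t)\|_{\HH}=0 .
\]
The initial data of these solutions form a set $\M_\phi\subset\HH$ which is
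invariant under the flow. The linearized operator is
\[
\LL_\phi:=-\Delta+q,\qquad q:=5\phi^4-V .
\]
By a \emph{radial zero resonance} we mean a bounded radial solution of
$\LL_\phi\rho=0$ with $|x|\rho(x)\to1$ as $|x|\to\infty$. We prove the following.

\begin{theorem}\label{th:main}
Let $V\in Y$, and let $\phi$ be a radial steady state of \eqref{eq:main} such
that $\LL_\phi$ has no radial zero resonance. Let $n\ge0$ be the number of
negative eigenvalues of $\LL_\phi$ on radial functions. Then $\M_\phi$ is a path
connected, embedded $C^\infty$ submanifold of $\HH$ of codimension $n$. In
particular, $\M_\phi$ is open if $\LL_\phi$ has no negative eigenvalues.
\end{theorem}

\noindent{\it Remark.} This contains the main theorem of Jia, Liu, Schlag and Xu
\cite[Theorem 1.3]{JLSX1}. There $V$ ranges over a dense open subset of $Y$ for
which the steady states are finite in number and hyperbolic, that is, zero is
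neither an eigenvalue nor a resonance of any $\LL_\phi$. We need no information
on steady states other than $\phi$. Our proof uses radial symmetry throughout and
does not give the nonradial theorem of \cite{JLSX2}.

\smallskip

The proof in \cite{JLSX1} builds a local manifold around each solution that
scatters to $\phi$, using an endpoint Strichartz estimate and the $L^p$ theory of
wave operators \cite{Bec}. Profile decompositions and the nonlinear channel of
energy inequality of \cite{JLX}, which goes back to Duyckaerts, Kenig and Merle
\cite{DKM}, then show that nearby solutions off this manifold radiate too much
energy to come back. This is a one-pass theorem in the sense of Nakanishi and
Schlag \cite{NS}. Connectedness takes a second fixed point argument. The later
proof in \cite{JLSX2} is the closest to ours. It constructs the local manifolds
with the reversed Strichartz estimates of Beceanu and Goldberg \cite{BG}, follows
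a solution off the manifold until the unstable modes dominate, and shows that
these modes send energy to infinity. Duyckaerts and Yang \cite{DY} follow the
same plan outside a ball. For the focusing equation, Krieger, Nakanishi and
Schlag \cite{KNS} constructed a center-stable manifold with large radiation, and
Chen, Holmer and Shen \cite{CHS} recently used a linearized exterior energy
estimate to bound growing modes in a modulation analysis.

Our argument is organized around one inequality. Let $u^L$ be the free wave with
data $\vec u(0)-(\phi,0)$, and let $X$ be the space-time norm \eqref{eq:norms}
below. Theorem~\ref{th:onepass} states that, for a fixed $R$ and every $T>R$,
\begin{equation}\label{eq:intro}
\|\one_{t<T-R}\,(u-\phi)\|_X^2\lesssim
\|u^L\|_X\,\|\vec u(0)-(\phi,0)\|_{\HH}+\|u(T)-\phi\|_{L^6}^2
\end{equation}
whenever the right-hand side is small. The energy may be large, and nothing is
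assumed at intermediate times. To prove \eqref{eq:intro} we let the region
$\{t-|x|<\tau\}$ grow with $\tau$. In this region $u-\phi$ is a small dispersive
term plus a combination of growing modes. A growing mode behaves like
$e^{k(t-|x|)}/|x|$, so its size can be read off from the outgoing energy in a
shell of width one at time $T$. There is almost no energy left for that shell,
because nearly all of it has escaped through the region $|x|>t$.

The rest of the proof is one contraction on the convex set of data for which
$\|u^L\|_X$ is small. It gives a chart which every orbit in $\M_\phi$ eventually
enters, together with a map of the convex set into $\M_\phi$ that settles
connectedness. We never perturb around a reference solution, and we do not track
the growth of unstable modes in time.

Several ideas are borrowed. The energy count is that of \cite{JLSX1}, and the
observation that growing modes radiate, as well as the use of the norm
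$L^\infty_xL^2_t$ of \cite{BG} for this problem, come from \cite{JLSX2}. We
describe free waves by their translation representation, or radiation field
\cite{LP,Fri}, and we exploit the positivity of the fundamental solution as in
John \cite{John}. Passing from a resolvent bound to space-time estimates is the
method of Kato \cite{Kato}, in the form used in \cite{RoSch,BPST}. What we add is
the inequality \eqref{eq:intro}, its proof in retarded time, and the reduction to
a single chart. Besides the Cauchy theory and textbook analysis, the only result
we quote is the Strichartz estimate for free waves \cite{GV},
\begin{equation}\label{eq:str}
\|v\|_{L^5_tL^{10}_x(\R\times\R^3)}\lesssim\|\vec v(0)\|_{\dot H^1\times L^2},
\qquad \partial_{tt}v-\Delta v=0 .
\end{equation}

The plan of the paper is this. Section~\ref{sec:lin} contains the linear
estimates. The chart is constructed in Section~\ref{sec:chart}, the one-pass
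inequality is proved in Section~\ref{sec:onepass}, and Theorem~\ref{th:main} is
deduced in Section~\ref{sec:global}. Appendix~\ref{sec:app} supplies some
classical elliptic and ODE estimates.

\section{Estimates for free and linearized waves}\label{sec:lin}

From now on $V$ and $\phi$ are as in Theorem~\ref{th:main}, and all constants
depend only on them. Functions on $\R^3$ are radial, $r=|x|$, and space-time
norms are taken over $t>0$. We write $\|\cdot\|_2$ for the norm of $L^2(\R)$, and
$\Box=\partial_{tt}-\Delta$. For $h=u-\phi$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:h}
\Box h+qh+N(h)=0,\qquad N(h):=10\phi^3h^2+10\phi^2h^3+5\phi h^4+h^5 .
\end{equation}
We check in Appendix~\ref{sec:app} that
\begin{equation}\label{eq:q}
V,\ \phi^4\in L^{3/2}\cap L^\infty(\R^3),\qquad
\int_0^\infty r\,(|V|+\phi^4)\,dr<\infty .
\end{equation}
Since $|N(h)|\lesssim\phi^4|h|+|h|^5$, both $qh$ and $N(h)$ lie in
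$L^1_{t,\rm loc}L^2_x$ when $h\in L^5_{t,\rm loc}L^{10}_x$. Every forcing term
below is in this class.

For any $h$ with $\vec h\in C([0,\infty),\HH)$, define its \emph{profile}
$f_t\in L^2(\R)$ at time $t$ by
\begin{equation}\label{eq:profile}
f_t(t\pm r):=\partial_r(rh)(t,r)\pm\partial_t(rh)(t,r),\qquad r>0 .
\end{equation}
For each $t$ the map $\vec h(t)\mapsto f_t$ is an isomorphism of $\HH$ onto
$L^2(\R)$, and $\|\vec h(t)\|_{\HH}^2=2\pi\|f_t\|_2^2$. By d'Alembert's formula,
the free waves are the averages
\[
Af(t,r):=\frac1{2r}\int_{t-r}^{t+r}f(s)\,ds,\qquad f\in L^2(\R),
\]
and $Af$ has profile $f$ at all times. If $\Box h=F$, then $h=Af_0+DF$, where
$DF$ is the solution with zero data. In terms of profiles, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
f_t(s)=f_0(s)+\int_0^t(s-t')\,F(t',|s-t'|)\,dt' .
\end{equation}
We measure solutions and forcing terms by
\begin{equation}\label{eq:norms}
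\begin{aligned}
\|h\|_X&:=\|h\|_{L^5_tL^{10}_x}+\|h\|_{L^\infty_tL^6_x}+\|h\|_{L^\infty_rL^2_t},\\
\|F\|_Z&:=\Big\|\int_0^\infty|s-t|\,\big|F(t,|s-t|)\big|\,dt\Big\|_{L^2_s(\R)} .
\end{aligned}
\end{equation}
Both norms are monotone in the absolute value of the function.

\begin{lemma}\label{lm:free}
\begin{enumerate}
\item[(a)] For $f\in L^2(\R)$ we have
$\|f\|_{L^2(0,\infty)}\le\|Af\|_X\lesssim\|f\|_2$, and
$\|A[f(T+\cdot)]\|_X\to0$ as $T\to\infty$.
\item[(b)] If $\Box h=F$ and $\|F\|_Z<\infty$, then $\|DF\|_X\lesssim\|F\|_Z$ and
$\|f_t-f_0\|_2\le\|F\|_Z$. Moreover, $f_t$ converges in $L^2(\R)$ as $t\to\infty$.
\item[(c)] We have $\|qh\|_Z\lesssim\|h\|_{L^\infty_rL^2_t}$ and, for $1\le j\le5$,
\[
\|\phi^{5-j}h_1\cdots h_j\|_Z\lesssim\|h_1\|_X\cdots\|h_j\|_X .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound follows from \eqref{eq:str}, Sobolev's inequality and Young's
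convolution inequality. The lower bound holds because $Af(\cdot,r)\to f$ in
$L^2_t$ as $r\to0$. By density, it suffices to prove the limit for bounded $f$
with compact support. Then $|Af|\le C_f\,r^{-1}\one_{t<2r}$ for large $t$, and
$\|r^{-1}\one_{T<t<2r}\|_X\lesssim T^{-1/2}$.

(b) Let $\Phi(s)$ be the integral in the definition of $\|F\|_Z$. By
\eqref{eq:duhamel} we have $|f_t-f_0|\le\Phi$. Hence
$|DF(t,r)|=|A[f_t-f_0](t,r)|\le A\Phi(t,r)$, and (a) gives the bound on $DF$. The
profiles converge by dominated convergence.

(c) Extending $F$ by zero to $t<0$, we can also write
\[
\Phi(s)=\int_0^\infty r\,\big(|F(s-r,r)|+|F(s+r,r)|\big)\,dr .
\]
Minkowski's inequality, applied to each of the two expressions for $\Phi$, gives
\begin{equation}\label{eq:Z}
\|F\|_Z\lesssim\|F\|_{L^1_tL^2_x},\qquad
\|F\|_Z\lesssim\int_0^\infty r\,\|F(\cdot,r)\|_{L^2_t}\,dr .
\end{equation}
By \eqref{eq:q} and the second bound,
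$\|qh\|_Z+\|\phi^4h\|_Z\lesssim\|h\|_{L^\infty_rL^2_t}$. By the first,
$\|h^5\|_Z\lesssim\|h\|_X^5$. For the product, normalize $\|h_i\|_X=1$, put
$H=\sum|h_i|$, and use $|\phi|^{5-j}H^j\le\phi^4H+H^5$.
\end{proof}

We turn to the linearized equation. The following facts about $\LL_\phi$, acting
on $L^2_{\rm rad}$ with domain $H^2_{\rm rad}$, are proved in
Appendix~\ref{sec:app}.

\begin{lemma}\label{lm:ode}
The negative spectrum of $\LL_\phi$ consists of finitely many simple eigenvalues
$-k_1^2<\dots<-k_n^2$, with $k_j>0$. The eigenfunctions $\rho_j$ can be
normalized so that $|\rho_j|\lesssim(1+r)^{-1}e^{-k_jr}$ and
\begin{equation}\label{eq:rho}
e^{k_jr}\,r\rho_j\to1,\qquad e^{k_jr}(r\rho_j)'\to-k_j\qquad\text{as }r\to\infty .
\end{equation}
If $P^\perp$ is the orthogonal projection onto $\{\rho_1,\dots,\rho_n\}^\perp$,
then for $g\in L^2_{\rm rad}$
\begin{equation}\label{eq:res}
\|(\LL_\phi+z^2)^{-1}P^\perp g\|_{L^\infty}\lesssim\int_0^\infty r\,|g(r)|\,dr,
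\qquad\text{uniformly in }\Re z>0 .
\end{equation}
\end{lemma}

The \emph{growing modes} $\xi_j:=e^{k_jt}\rho_j$ solve $\Box\xi_j+q\xi_j=0$, and
no nontrivial linear combination of them lies in $X$. Let $\zeta_{j,t}$ be the
profile of $\xi_j$, and let $\zeta_j:=\zeta_{j,0}$, so that
$\xi_j+D(q\xi_j)=A\zeta_j$.

\begin{lemma}\label{lm:lin}
There are bounded linear maps $K:X\to X$ and $a:X\to\R^n$ such that, for
$y\in X$, the unique solution $h\in L^5_{t,\rm loc}L^{10}_x$ of $h+D(qh)=y$ is
\[
h=Ky+\sum_{j=1}^na_j(y)\,\xi_j .
\]
Moreover, $KA\zeta_j=0$, $a_i(A\zeta_j)=\delta_{ij}$, and
\begin{equation}\label{eq:K}
Ky+D(q\,Ky)=y-\sum_{j=1}^na_j(y)\,A\zeta_j .
\end{equation}
\end{lemma}

\begin{proof}
The difference of two solutions is a finite energy solution of $\Box w+qw=0$ with
zero data, so it vanishes. For existence put $F=-qy$. By \eqref{eq:q},
\[
\|F\|_{L^2_tL^2_x}+\int_0^\infty r\,\|F(\cdot,r)\|_{L^2_t}\,dr\lesssim\|y\|_X .
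\]
Then $h=y+v$, where $v$ solves $\partial_{tt}v+\LL_\phi v=F$ with zero data. Write
$v=v^\perp+\sum\lambda_j(t)\rho_j$ with $v^\perp=P^\perp v$.

Since $\LL_\phi\ge0$ on the range of $P^\perp$, the norm $\|v^\perp(t)\|_{L^2}$
grows at most polynomially. Thus the Laplace transform of $v^\perp$ in time is
$(\LL_\phi+z^2)^{-1}P^\perp\widehat F(z)$ for $\Re z>0$. On the line
$\Re z=\sigma$, the bound \eqref{eq:res}, Minkowski's inequality and Plancherel's
theorem give, for a.e.\ $r$,
\[
\|e^{-\sigma t}v^\perp(t,r)\|_{L^2_t}\lesssim
\int_0^\infty r'\,\|e^{-\sigma t}F(t,r')\|_{L^2_t}\,dr'\lesssim\|y\|_X .
\]
Letting $\sigma\to0$, we get $\|v^\perp\|_{L^\infty_rL^2_t}\lesssim\|y\|_X$.

Next, $\ddot\lambda_j-k_j^2\lambda_j=F_j$ with zero data, where
$F_j=\langle F,\rho_j\rangle/\|\rho_j\|_{L^2}^2$. Hence
\[
\lambda_j(t)=a_je^{k_jt}-\frac1{2k_j}\int_0^\infty e^{-k_j|t-t'|}F_j(t')\,dt',
\qquad a_j:=\frac1{2k_j}\int_0^\infty e^{-k_jt'}F_j(t')\,dt' ,
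\]
and $|a_j|+\|\lambda_j-a_je^{k_jt}\|_{L^2_t}\lesssim\|F_j\|_{L^2_t}\lesssim\|y\|_X$.

It follows that $Ky:=h-\sum a_j\xi_j$ satisfies
$\|Ky\|_{L^\infty_rL^2_t}\lesssim\|y\|_X$. It also satisfies \eqref{eq:K}, and
Lemma~\ref{lm:free} applied to that identity gives $\|Ky\|_X\lesssim\|y\|_X$.
Finally, if $y=A\zeta_j$ then $h=\xi_j$. As the growing modes are linearly
independent modulo $X$, this forces $Ky=0$ and $a_i(y)=\delta_{ij}$.
\end{proof}

\section{Construction of a center-stable chart}\label{sec:chart}

We identify $\vec u(0)\in\HH$ with the profile $f=f_0\in L^2(\R)$ of $h=u-\phi$.
This is an affine isomorphism, under which $S(T)f=f_T(T+\cdot)$. Equation
\eqref{eq:h} takes the form
\begin{equation}\label{eq:int}
h+D(qh)=Af-DN(h).
\end{equation}
Since $\|\vec h(t)-\overrightarrow{Ag}(t)\|_\HH^2=2\pi\|f_t-g\|_2^2$, the solution
scatters to $\phi$ exactly when $f_t$ converges in $L^2(\R)$. Therefore
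Lemma~\ref{lm:free} yields
\begin{align}
h\in X&\ \Longrightarrow\ f\in\M_\phi,\label{eq:scat1}\\
f\in\M_\phi&\ \Longrightarrow\ \sup_{T>0}\|S(T)f\|_2<\infty\ \text{ and }\
\lim_{T\to\infty}\|A[S(T)f]\|_X=0 .\label{eq:scat2}
\end{align}
Note also that $\|h(T)\|_{L^6}\le\|A[S(T)f]\|_X$ for every $T\ge0$.

\begin{theorem}\label{th:chart}
There are $\kappa,\epsilon_0>0$ and a smooth submersion $\alpha:\B\to\R^n$,
defined on the convex open set
\[
\B:=\{f\in L^2(\R):\ \|Af\|_X<\epsilon_0\},
\]
with the following properties.
\begin{enumerate}
\item[(a)] For every $f\in\B$, the point $\Pi f:=f-\sum_j\alpha_j(f)\zeta_j$
belongs to $\M_\phi$.
\item[(b)] If $f\in\B$ and the solution with data $f$ satisfies
$\|u-\phi\|_X\le\kappa$, then $\alpha(f)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:free}, $h\mapsto DN(h)$ is a continuous polynomial map of $X$ to
itself with no constant or linear term. Choose $\kappa$ so that $KDN$ has
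Lipschitz constant at most $\frac12$ on the ball $\|h\|_X\le\kappa$, and then
$\epsilon_0$ so that $\|K\|\epsilon_0<\kappa/2$. For $f\in\B$ the equation
\begin{equation}\label{eq:fix}
h=K\big(Af-DN(h)\big)
\end{equation}
has a unique solution $h_f$ in this ball, and $h_f$ depends smoothly on $f$. Set
\[
\alpha(f):=a\big(Af-DN(h_f)\big).
\]
By Lemma~\ref{lm:lin}, adding $\sum b_j\zeta_j$ to $f$ does not change
\eqref{eq:fix}, and so adds $b$ to $\alpha(f)$ as long as we remain in $\B$. Hence
$\alpha$ is a submersion.

By \eqref{eq:K}, $h_f$ solves \eqref{eq:int} with $\Pi f$ in place of $f$. Thus
$\phi+h_f$ is the solution of \eqref{eq:main} with data $\Pi f$, and (a) follows
from \eqref{eq:scat1}. In the situation of (b), put $h=u-\phi$ and
$y=Af-DN(h)\in X$. Lemma~\ref{lm:lin} gives $h=Ky+\sum a_j(y)\xi_j$. Since
$h\in X$, we must have $a(y)=0$ and $h=Ky$. So $h=h_f$ and $\alpha(f)=0$.
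\end{proof}

\section{Growing modes and the one-pass inequality}\label{sec:onepass}

We first show that the size of a combination of growing modes in the region
$\{t-r<\tau\}$ is controlled by its outgoing energy in a shell of width one.

\begin{lemma}\label{lm:modes}
There is $R\ge1$ such that, for all $b\in\R^n$, $\tau\in\R$ and $T\ge\tau+R$ with
$T>0$,
\[
\Big\|\one_{t-r<\tau}\sum_jb_j\xi_j\Big\|_X\lesssim\sum_j|b_j|e^{k_j\tau}
\lesssim\Big\|\sum_jb_j\zeta_{j,T}\Big\|_{L^2(\tau-1,\tau)} .
\]
\end{lemma}

\begin{proof}
Let $\Phi_j(s)=e^{-k_j|s-\tau|}$. For $t-r<\tau$ we have
\[
|\xi_j(t,r)|\lesssim e^{k_j\tau}\,\frac{\Phi_j(t-r)}{1+r}
\lesssim e^{k_j\tau}A\Phi_j(t,r),
\]
because $\Phi_j\ge e^{-k_j}\Phi_j(t-r)$ on $[t-r,\,t-r+\min(2r,1)]$. The first
inequality now follows from Lemma~\ref{lm:free}(a). By \eqref{eq:profile} and
\eqref{eq:rho},
\[
\zeta_{j,T}(s)=-2k_je^{k_js}\,(1+o(1))\qquad\text{as }T-s\to\infty,
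\]
with an error that depends only on $T-s$. The $k_j$ are distinct, so the functions
$e^{k_j\sigma}$ are linearly independent in $L^2(-1,0)$. Putting $s=\tau+\sigma$,
we obtain the second inequality once $R$ is large.
\end{proof}

We fix this $R$. The next theorem is the inequality \eqref{eq:intro}.

\begin{theorem}\label{th:onepass}
There are $\delta,C_0>0$ with the following property. Let $u=\phi+h$ be the
solution of \eqref{eq:main} with data $f$, let $T>R$, and suppose that
\[
m:=\Big(\|Af\|_X\|f\|_2+\|h(T)\|_{L^6}^2\Big)^{1/2}\le\delta .
\]
Then $\|\one_{t<T-R}\,h\|_X\le C_0m$.
\end{theorem}

\begin{proof}
We may assume that $f\ne0$. Put
\[
\epsilon:=\|Af\|_X>0,\qquad\eta:=\|f_T\|_{L^2(0,\infty)} .
\]
Since $\epsilon\lesssim\|f\|_2$, we have $\epsilon\lesssim m$. For $\tau\le T-R$,
let $\chi_\tau$ be the indicator function of the region
$\{0<t<T,\ t-r<\tau\}$, and let
\[
\nu(\tau):=\|\chi_\tau N(h)\|_Z .
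\]
As $N(h)\in L^1([0,T],L^2_x)$, the first bound in \eqref{eq:Z} shows that $\nu$ is
finite and continuous, and that $\nu(\tau)\to0$ as $\tau\to-\infty$. No constant
below depends on $T$ or $\tau$.

\smallskip
\noindent{\it Step 1: a linear estimate.} We claim that
\begin{equation}\label{eq:step1}
\|\chi_\tau h\|_X\lesssim\epsilon+\nu(\tau)+\eta\,\one_{\tau>1}.
\end{equation}
Let $y:=Af-D(\chi_\tau N(h))$ and $b:=a(y)$. By Lemmas \ref{lm:free} and
\ref{lm:lin},
\begin{equation}\label{eq:y}
\|Ky\|_X+|b|\lesssim\|y\|_X\lesssim\epsilon+\nu(\tau),
\end{equation}
and $\tilde h:=Ky+\sum b_j\xi_j$ solves
$\Box\tilde h+q\tilde h=-\chi_\tau N(h)$ with the same data as $h$. The region
where $\chi_\tau=1$ contains the backward light cone of each of its points. By
finite speed of propagation, $\tilde h=h$ there. Hence Lemma~\ref{lm:modes} gives
\[
\|\chi_\tau h\|_X\lesssim\epsilon+\nu(\tau)+\sum_j|b_j|e^{k_j\tau}.
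\]
For $\tau\le1$ the claim follows from \eqref{eq:y}.

Suppose that $\tau>1$, and let $g_t$ be the profile of $Ky$. By \eqref{eq:K},
\[
\Box(Ky)=-q\,Ky-\chi_\tau N(h),\qquad g_0=f-\sum_jb_j\zeta_j .
\]
So Lemma~\ref{lm:free} and \eqref{eq:y} give
$\|g_T-f\|_2\lesssim\epsilon+\nu(\tau)$. Since $\|f\|_{L^2(0,\infty)}\le\epsilon$,
we get $\|g_T\|_{L^2(0,\infty)}\lesssim\epsilon+\nu(\tau)$. For $s<\tau$, formula
\eqref{eq:duhamel} at time $T$ involves only points where $\chi_\tau=1$, and at
those points $\Box h=\Box\tilde h$. Therefore
\[
f_T=g_T+\sum_jb_j\zeta_{j,T}\qquad\text{on }(\tau-1,\tau)\subset(0,\infty).
\]
Now Lemma~\ref{lm:modes} yields
$\sum|b_j|e^{k_j\tau}\lesssim\eta+\epsilon+\nu(\tau)$, which proves
\eqref{eq:step1}.

\smallskip
\noindent{\it Step 2: continuity in retarded time.} Fix $\tau_0\le T-R$ and put
$\mu:=\epsilon+\eta\,\one_{\tau_0>1}$. We claim that, if $\mu$ is below a fixed
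small constant, then
\begin{equation}\label{eq:step2}
\nu(\tau_0)+\|\chi_{\tau_0}h\|_X\lesssim\mu .
\end{equation}
Indeed, suppose that $\nu(\tau)=\mu$ for some $\tau\le\tau_0$. Then
$\|\chi_\tau h\|_X\lesssim\mu$ by \eqref{eq:step1}, and Lemma~\ref{lm:free}(c)
gives $\mu=\|N(\chi_\tau h)\|_Z\lesssim\mu^2+\mu^5$. This is impossible for small
$\mu>0$. By continuity $\nu(\tau_0)<\mu$, and \eqref{eq:step2} follows from
\eqref{eq:step1}.

\smallskip
\noindent{\it Step 3: the energy count.} We first use \eqref{eq:step2} with
$\tau_0=0$, so that $\mu=\epsilon\lesssim\delta$. Together with
\eqref{eq:duhamel} and Lemma~\ref{lm:free}(c), it gives
\[
\|f_T-f\|_{L^2(-\infty,0)}\le\|q\chi_0h\|_Z+\nu(0)\lesssim\epsilon .
\]
Thus $\|f_T\|_{L^2(-\infty,0)}\ge\|f\|_2-C\epsilon$, and so
\begin{equation}\label{eq:ext}
\|f_T\|_{L^2(-\infty,0)}^2\ge\|f\|_2^2-2C\epsilon\|f\|_2\ge\|f\|_2^2-2Cm^2 .
\end{equation}
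On the other hand, $(\phi,0)$ is a critical point of $\E$, with $q\in L^{3/2}$ and
$\phi\in L^6$. Expanding the energy, we find
\[
\E(\vec u)-\E(\phi,0)=\pi\|f_t\|_2^2
+O\big(\|h(t)\|_{L^6}^2+\|h(t)\|_{L^6}^6\big).
\]
The left-hand side is independent of $t$, while
$\|h(0)\|_{L^6}\le\epsilon\lesssim m$ and $\|h(T)\|_{L^6}\le m$. Hence
$\|f_T\|_2^2\le\|f\|_2^2+C'm^2$. Subtracting \eqref{eq:ext}, we conclude that
$\eta\lesssim m$.

If $\delta$ is small, we may therefore use \eqref{eq:step2} again, now with
$\tau_0=T-R$ and $\mu\lesssim m$. Since $\chi_{T-R}=1$ for $0<t<T-R$, the theorem
follows.
\end{proof}

\section{The global center-stable manifold}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the open set
\[
\OO:=\{f\in L^2(\R):\ \|Af\|_X\|f\|_2<\delta_1^2\}.
\]
Since $\|Af\|_X^2\lesssim\|Af\|_X\|f\|_2$, we can choose $0<\delta_1\le\delta$ so
that $\OO\subset\B$ and $C_0\delta_1\le\kappa$.

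\smallskip
\noindent{\it Step 1: the equation of $\M_\phi$ in $\OO$.} We claim that
\begin{equation}\label{eq:zero}
\M_\phi\cap\OO=\{f\in\OO:\ \alpha(f)=0\}.
\end{equation}
If $\alpha(f)=0$, then $f=\Pi f\in\M_\phi$ by Theorem~\ref{th:chart}(a).
Conversely, let $f\in\M_\phi\cap\OO$. Then $\|h(T)\|_{L^6}\to0$ by
\eqref{eq:scat2}, so Theorem~\ref{th:onepass} applies with $m\le\delta_1$ for all
large $T$. Letting $T\to\infty$, we obtain $\|h\|_X\le\kappa$. Hence $\alpha(f)=0$
by Theorem~\ref{th:chart}(b).

\smallskip
\noindent{\it Step 2: the manifold property.} Let $f\in\M_\phi$. By
\eqref{eq:scat2}, $S(T)f\in\OO$ for all large $T$. Fix such a $T$. By
\eqref{eq:zero} and the invariance of $\M_\phi$, in the open neighborhood
$S(-T)\OO$ of $f$ the set $\M_\phi$ is the zero set of the smooth submersion
$\alpha\circ S(T)$ with values in $\R^n$. Thus $\M_\phi$ is an embedded $C^\infty$
submanifold of codimension $n$. When $n=0$, this says that $\M_\phi$ is open.

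\smallskip
\noindent{\it Step 3: path connectedness.} Any two points of $\M_\phi$ are joined
by their orbits to two points $f,\tilde f\in\M_\phi\cap\OO$. By \eqref{eq:zero},
$\Pi f=f$ and $\Pi\tilde f=\tilde f$. Since $\B$ is convex,
\[
\theta\mapsto\Pi\big((1-\theta)f+\theta\tilde f\big),\qquad0\le\theta\le1,
\]
is a path from $f$ to $\tilde f$, and it lies in $\M_\phi$ by
Theorem~\ref{th:chart}(a).
\end{proof}

\appendix

\section{Elliptic and ODE estimates}\label{sec:app}

\begin{proof}[Proof of \eqref{eq:q}]
The statements about $V$ follow from $\beta>2$. By Kato's inequality,
$-\Delta|\phi|\le|V\phi|$, and $V\phi\in L^{6/5}\cap L^6$. The function
$|\phi|-(-\Delta)^{-1}|V\phi|$ is subharmonic and lies in $L^6$, so it is
nonpositive. As $|x|^{-1}\in L^{6/5}+L^6$, the function $(-\Delta)^{-1}|V\phi|$ is
bounded. Hence $\phi\in L^6\cap L^\infty$. Finally, the radial Sobolev inequality
and Hardy's inequality give
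\[
\int_0^\infty r\phi^4\,dr\le\sup_{r>0}\,(r\phi^2)\int_0^\infty\phi^2\,dr
\lesssim\|\phi\|_{\dot H^1}^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:ode}]
This is the classical theory of the Jost function, see
\cite[Section XI.8]{RS}. Multiplication by $r$ turns $\LL_\phi$ into
$-\partial_r^2+q$ on $(0,\infty)$ with a Dirichlet condition. For $\Re z\ge0$,
define solutions of $-w''+qw+z^2w=0$ by
\begin{align*}
\varphi(r,z)&=\frac{\sinh zr}{z}
+\int_0^r\frac{\sinh z(r-r')}{z}\,q(r')\varphi(r',z)\,dr',\\
\psi(r,z)&=e^{-zr}
+\int_r^\infty\frac{\sinh z(r'-r)}{z}\,q(r')\psi(r',z)\,dr' .
\end{align*}
For $x\ge0$ we have $|z^{-1}\sinh zx|\le e^{x\Re z}\min(x,|z|^{-1})$. Since
$\int r|q|\,dr<\infty$, iteration of these Volterra equations converges and gives
\begin{equation}\label{eq:jost}
|\varphi(r,z)|\lesssim re^{r\Re z},\qquad|\psi(r,z)|\lesssim e^{-r\Re z},
\end{equation}
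uniformly in $z$. It also shows that the Wronskian
$J(z):=\psi\varphi'-\psi'\varphi=\psi(0,z)$ is continuous for $\Re z\ge0$ and
holomorphic for $\Re z>0$. Moreover,
\[
|J(z)-1|\lesssim\int_0^\infty\min(r,|z|^{-1})\,|q|\,dr\to0
\qquad\text{as }|z|\to\infty .
\]

The function $J$ has no zero on the imaginary axis. If $z\ne0$ is imaginary, then
$\psi$ and $\bar\psi$ are solutions with the same nonzero Wronskian as $e^{-zr}$
and $e^{zr}$, so $\psi(0,z)\ne0$. If $J(0)=0$, then $\psi(r,0)/r$ is a radial zero
resonance, which is excluded. Thus $J$ has finitely many zeros. For $\Re z>0$,
$\psi$ is the only $L^2$ solution up to a factor. So the zeros of $J$ are exactly
the numbers $k_j$, the eigenvalues are simple, and we may take
$r\rho_j=\psi(r,k_j)$. This is a multiple of $\varphi(r,k_j)$, so \eqref{eq:jost}
gives the bound on $\rho_j$. The limits \eqref{eq:rho} follow from the integral
equation for $\psi$ and its derivative in $r$.

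For the other $z$ with $\Re z>0$, variation of parameters gives
\[
\big[(\LL_\phi+z^2)^{-1}g\big](r)=\frac1{rJ(z)}\int_0^\infty
\varphi\big(\min(r,r'),z\big)\,\psi\big(\max(r,r'),z\big)\,r'g(r')\,dr' .
\]
By \eqref{eq:jost}, this is at most $C|J(z)|^{-1}\int r'|g|\,dr'$ in absolute
value. The projection $P^\perp$ is bounded on $L^1(r\,dr)$, because
$r\rho_j\in L^1(dr)\cap L^\infty$. Since $|J|$ is bounded below outside small discs
around the $k_j$, we obtain \eqref{eq:res} there. Inside the discs it follows from
the maximum principle, as $(\LL_\phi+z^2)^{-1}P^\perp g$ is holomorphic in
$\Re z>0$ with values in $H^2(\R^3)\subset L^\infty$.
\end{proof}

\end{document}
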